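\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q_+}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title{On the Finite Axiomatizability of Quantitative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variety and quasivariety theorems tell us which classes of quantitative algebras have an axiomatization, in general an infinite one. We determine which have a finite one, allowing axiom schemes, auxiliary operations and an auxiliary sort. (i) A class is axiomatized by finitely many continuous schemes iff it is closed under isomorphisms, subalgebras, products and ultraproducts, and its finitely presented algebras have distances computable from above. (ii) A quasivariety is finitely axiomatizable iff its theory is $\Pi^1_1$. (iii) Over complete metric spaces, it is finitely axiomatizable iff its theory is $\Sigma^1_1$-inductive. The auxiliary sort is unnecessary under a mild geometric condition, and on bounded spaces, with further sorts, the axioms can be taken to be basic. It follows that quantitative equational logic is $\Pi^1_1$-complete, and strictly harder over complete spaces. Auxiliary operations cannot be avoided, since Baker's finite basis theorem fails for a quantitative algebra with three elements.
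\end{abstract}

\maketitle

\section{Introduction}

Quantitative equational logic was introduced by Mardare, Panangaden and Plotkin~\cite{MPP16} to bring algebraic reasoning to the metric semantics of programs. Its formulas $s=_\e t$ assert that $s$ and $t$ are within distance $\e$, and its models are metric spaces with non-expansive operations. Much of its appeal comes from examples: the Hausdorff, Kantorovich and Wasserstein metrics are each generated by a short list of axiom schemes.

In~\cite{MPP18} the same authors ask how far this goes. Given a class of systems with their natural metrics, can it be axiomatized? They answer by closure properties, in the manner of Birkhoff's theorem. Related characterizations of classes are given in~\cite{Weaver95,Hino17,MU19}, and of the associated monads in~\cite{ADV22,Adamek26}. All these results allow arbitrary sets of axioms, which need be no easier to describe than the class itself. To reason about programs one wants a finite list. In this paper we determine exactly when there is one.

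Two conventions are forced on us. The list must be allowed to contain \emph{schemes} with the indices $\e$ as parameters, as it does in the standard examples. It must also be allowed to use \emph{auxiliary operations}. Indeed, we exhibit a quantitative algebra with three elements that generates a congruence distributive variety and has no finite basis in its own signature, in contrast with Baker's theorem~\cite{Baker77}. We therefore call a finite theory an axiomatization of a class if the members of the class are the subalgebras of the reducts of its models.

Without metrics, questions of this kind have a uniform answer: with auxiliary symbols, finite descriptions are as powerful as recursively enumerable ones. This is Higman's theorem for groups~\cite{Higman61}, the theorem of Kleene, Craig and Vaught for first-order theories~\cite{Kleene52,CV58}, and the theorem of Bergstra and Tucker for data types~\cite{BT87}. We take from this tradition the idea of interpreting codes by an auxiliary operation. The closest metric result that we know is that of Tucker and Zucker~\cite{TZ02}, who finitely specify the effectively approximable functions on a given metric algebra. In our setting neither the real numbers nor a distance function is available as data, the axioms can only bound distances from above, and the auxiliary operations must themselves be non-expansive. The answer also turns out to depend on the semantics.

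Firstly, we consider continuous schemes, which are the ones used in practice. We prove that a class is axiomatized by finitely many of them if, and only if, it is closed under isomorphisms, subalgebras, products and ultraproducts, and the distances in its finitely presented algebras can be computed from above (Theorem~\ref{thm:cont}). As a consequence, every behavioural distance that is computable from above, on a calculus with finitely many non-expansive operators, has a finite sound and complete axiomatization.

Secondly, we admit arbitrary finite Horn clauses. Here the classical pattern breaks down: a quasivariety is finitely axiomatizable if, and only if, its theory is $\Pi^1_1$ (Theorem~\ref{thm:gen}). The cause is the infinitary Archimedean rule. Mio and Riba~\cite{Mio25,MR26} study the theories for which this rule can be dropped. We show that in general it has the full strength of the $\omega$-rule, and that the theories which can be generated by finite proofs from finitely many axioms are the recursively enumerable ones. Lower bounds of a related kind are known for fixed structures in continuous logic~\cite{CGM21}.

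Thirdly, we treat complete metric spaces, which \cite{MPP18} singles out for further study. We give a sound and complete proof system for them, and prove that the finitely axiomatizable theories are now exactly the $\Sigma^1_1$-inductive ones. This class is strictly larger than $\Pi^1_1$, so no effective list of $\omega$-rules is complete for complete quantitative algebras.

Our constructions use one auxiliary sort. We show that it can be removed when the algebras embed in members of the class that contain a line segment, as happens in the three examples above. We also show that on bounded spaces, using further sorts, all hypotheses can be made equations between variables. For finite axiomatizations on bounded spaces, the distinction drawn in~\cite{MPP18} between basic and general conditional equations thus disappears. Neither hypothesis can simply be omitted.

\section{Preliminaries on Quantitative Algebras}

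We recall the notions that we need from~\cite{MPP16,MPP18}, define finite axiomatizations, and explain why the definition has to take this form.

\subsection{Algebras and Conditional Equations}

All signatures are finite and all arities are finite. We fix a single-sorted signature $\Omega$; the larger signatures used to axiomatize $\Omega$-algebras may have several sorts.

A \emph{quantitative algebra} (QA) assigns to each sort a non-empty metric space, with distances in $[0,\infty]$, and to each symbol an operation that is non-expansive for the maximum metric on its arguments. Every term then denotes a non-expansive map. A QA is \emph{complete} if all its sorts are. Embeddings are isometric homomorphisms, subalgebras carry the induced metric, and products carry the supremum metric. A pseudometric $p$ on an algebra $B$ is \emph{compatible} if it makes the operations non-expansive; identifying points at distance $0$ then gives a QA $B/p$. The \emph{ultraproduct} of QAs $(\A_i)$ along an ultrafilter $D$ is the quotient of their product by $\lim_D d(a_i,b_i)$.

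A \emph{clause} is a conditional equation
\begin{equation}\label{eq:clause}
\gamma:\qquad \{s_i=_{\e_i}t_i\mid 1\le i\le l\}\vdash s=_\e t
\end{equation}
with finitely many hypotheses and with indices in the set $\Q$ of non-negative rationals. It holds in a QA if $d(s,t)\le\e$ under each assignment for which all $d(s_i,t_i)\le\e_i$. It is \emph{basic} if all $s_i,t_i$ are variables. We write $s=t$ for $s=_0t$.

The set of clauses that hold throughout a class $\K$ is $\Th(\K)$. A \emph{quasivariety} is the class of all models of a set of clauses, and a \emph{complete quasivariety} is the class of all complete models of such a set. For a finite set $\Gamma$ of quantitative equations, put
\[
d^\Gamma_\K(s,t)=\sup\{d(\alpha s,\alpha t)\mid \alpha\text{ is an assignment in a member of $\K$ satisfying }\Gamma\}.
\]
If $\K$ is closed under isomorphisms, subalgebras and products, this is the distance in the algebra of $\K$ presented by $\Gamma$. We call $\K$ \emph{semicomputable} if the set of $(\Gamma,s,t,\e)$ with $d_\K^\Gamma(s,t)<\e$ is recursively enumerable (r.e.).

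\medskip
\textbf{Derivations.} Let $\T$ be the term algebra with countably many variables of each sort. The rules of~\cite{MPP16} express reflexivity, symmetry, the triangle inequality, weakening of the index and non-expansiveness of the operations. There is one further rule:
\[
\textbf{(Arch)}\qquad\text{from $s=_\delta t$ for all rational $\delta>\e$, infer $s=_\e t$.}
\]
If a set $E$ of quantitative equations is closed under these rules, then $p_E(s,t)=\inf\{\e\mid (s=_\e t)\in E\}$ is compatible, and $E$ consists of the equations with $p_E(s,t)\le\e$. A \emph{derivation} from a set $\U$ of clauses may also use their substitution instances as rules. If $E$ is the set of equations so derivable from $\Gamma$, then $\T/p_E$ is a model of $\U$. This gives the completeness theorem of~\cite{MPP16}: $\Gamma\vdash s=_\e t$ holds in all models of $\U$ iff $s=_\e t$ is derivable from $\Gamma$.

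\subsection{Finite Axiomatizations}

An \emph{inequality} is an axiom
\[
d(s,t)\le L\big(d(s_1,t_1),\dots,d(s_l,t_l)\big),
\]
where $L\colon[0,\infty]^l\to[0,\infty]$ is monotone and continuous. Its \emph{instances} are the clauses $\{s_i=_{\e_i}t_i\mid \e_i<\infty\}\vdash s=_\e t$ with $\e_i\in\Q\cup\{\infty\}$, $\e\in\Q$ and $L(\bar\e)\le\e$. An instance is \emph{strict} if $L(\bar\e)<\e$. By continuity, an inequality is equivalent to the set of its instances, and also to the set of its strict instances. It is \emph{basic} if they are. A family of inequalities is \emph{effective} if its strict instances form an r.e.\ set.

A \emph{scheme} is an inequality whose function $L$ is semialgebraic over the rationals. Its instances, and its strict instances, form decidable sets by Tarski's theorem. Unconditional equations are schemes with $l=0$. Another example is the Kantorovich axiom for a midpoint operation,
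\begin{equation}\label{eq:kant}
d(x\oplus y,x'\oplus y')\le\tfrac12\big(d(x,x')+d(y,y')\big).
\end{equation}

\begin{defi}[Finite Axiomatization]
A \emph{finite theory} $\U$ is a finite set of schemes and clauses in a signature that contains $\Omega$ on a distinguished sort $V$. It is \emph{continuous} if it consists of schemes. The \emph{visible reduct} of a model is its sort $V$ with the operations of $\Omega$.

Let $\Sub(\U)$ be the class of QAs that embed in the visible reduct of a model of $\U$. Let $\Sub^c(\U)$ be the class of complete QAs that embed in the visible reduct of a complete model. We call $\U$ a \emph{finite axiomatization} of $\K$ if $\K=\Sub(\U)$, and a finite axiomatization \emph{over complete spaces} if $\K=\Sub^c(\U)$.
\end{defi}

If $\K=\Sub(\U)$, then $\U$ derives exactly those clauses of type $\Omega$ that hold in $\K$. Moreover, the free $\K$-algebra over a metric space embeds in the free model of $\U$ over it, because its embedding into some model factors through the latter.

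Schemes cannot be dispensed with. If all indices in a set of clauses are multiples of $\delta>0$, then rounding distances up to multiples of $\delta$ turns models into models. The unit interval with its midpoint operation shows that this destroys~\eqref{eq:kant}.

\subsection{The Need for Auxiliary Operations}

Let $\A_3$ have carrier $\{0,1,\bot\}$, distances $d(0,\bot)=d(1,\bot)=1$ and $d(0,1)=2$, and one operation
\[
\op m(x,y,z)=x\ \text{ if }x\in\{y,z\},\qquad \op m(x,y,z)=\bot\ \text{ otherwise}.
\]
Order the carrier by putting $\bot$ below $0$ and $1$. Then $\op m$ is monotone and $\op m(x,y,z)\le x$. Two points are within distance $1$ iff they have a common upper bound, so $\op m$ is non-expansive. The terms $x$, $\op m(x,y,z)$, $\op m(x,z,z)$, $\op m(z,x,y)$, $z$ are J\'onsson terms, as for the lattice reducts of~\cite{Baker79}. By Baker's theorem~\cite{Baker77}, the ordinary identities of $\A_3$ have a finite basis.

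\begin{prop}\label{prop:baker}
Let $\K$ be the class of QAs that satisfy all unconditional quantitative equations of $\A_3$. In its own signature, $\K$ has no axiomatization by clauses with a bounded number of variables, and hence none by finitely many clauses and schemes.
\end{prop}

\begin{proof}
Fix $k\ge1$. It suffices to find a QA outside $\K$ whose $k$-generated subalgebras lie in $\K$. Let $B$ be the algebra of term functions of $\A_3$ in the variables $x,y,z_1,\dots,z_{k+1}$. Each $s\in B$ lies pointwise below some variable, which we call its leading variable.

Write $s\approx t$ if there is a set $I$ of at most $k$ variables such that $d(s(a),t(b))\le1$ whenever the assignments $a,b$ agree on $I$. This relation is symmetric, and leading variables show that it is reflexive. Give distinct $s,t$ distance $1$ if $s\approx t$, and distance $2$ otherwise. Since $\op m(x,y,z)\le x$, this makes $B$ a QA.

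Let $\sigma_1,\dots,\sigma_k\in B$, and let $u=_\e u'$ be an equation of $\A_3$ in $k$ variables. We claim that it holds at $\bar\sigma$. This is clear if $\e<1$ or $\e\ge2$. Otherwise let $I$ consist of the leading variables of the $\sigma_i$. If $a,b$ agree on $I$, then $\bar\sigma(a)$ and $\bar\sigma(b)$ have a common upper bound $\bar c$. By monotonicity, a common upper bound of $u(\bar c)$ and $u'(\bar c)$ also bounds $u(\bar\sigma(a))$ and $u'(\bar\sigma(b))$. Hence $u(\bar\sigma)\approx u'(\bar\sigma)$. So every $k$-generated subalgebra lies in $\K$.

Put $s_0=x$, $s_i=\op m(s_{i-1},z_i,z_i)$, $t_1=\op m(y,z_1,z_1)$ and $t_i=\op m(y,t_{i-1},z_i)$. Then $s=s_{k+1}$ equals $x$ if every $z_i$ equals $x$, and $t=t_{k+1}$ equals $y$ if some $z_i$ equals $y$. In the other cases their value is $\bot$. So $s=_1t$ holds in $\A_3$. Given $I$, choose $z_j\notin I$. Let $a$ send $y$ to $1$ and all other variables to $0$, and let $b$ differ from $a$ only by sending $z_j$ to $1$. Then $s(a)=0$ and $t(b)=1$. Hence $s\not\approx t$ and $B\notin\K$.
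\end{proof}

\section{The Finite Axiomatizability Theorem for Continuous Theories}

We first find the conditions that a finite continuous theory imposes on its class. We then build a theory that measures distances by terms, and one that interprets codes of terms. Both will be used again in Section~\ref{sec:general}.

\subsection{Closure and Semicomputability}

\begin{lem}\label{lem:necessary}
Let $\U$ be an effective family of inequalities in a signature containing $\Omega$. Then the class $\K=\Sub(\U)$, defined as for finite theories, is semicomputable and closed under isomorphisms, subalgebras, products and ultraproducts.
\end{lem}

\begin{proof}
Inequalities are preserved by products because $L$ is monotone, and by ultraproducts because $L$ is continuous. This gives the closure properties.

Let $p(s,t)$ be the infimum of the $\e$ such that $s=_\e t$ has a derivation from $\Gamma$ that uses only strict instances of $\U$ and avoids (Arch). Such derivations are finite and can be enumerated, so the relation $p(s,t)<\e$ is r.e., uniformly in $\Gamma$. The function $p$ is a compatible pseudometric on $\T$. For a substitution instance of an inequality of $\U$, we have $p(s,t)\le L(\bar\e)$ whenever each $\e_i$ is $\infty$ or a rational above $p(s_i,t_i)$. By continuity, $\T/p$ is a model of $\U$. Since $\Gamma$ holds in it, $p\le d^\Gamma_\K$ on terms of type $\Omega$. Soundness gives the reverse inequality.
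\end{proof}

To handle large and infinite distances we use
\[
\psi(e)=\frac e{1+e},\qquad\psi(\infty)=1.
\]
This is an increasing subadditive homeomorphism $[0,\infty]\to[0,1]$ with $\psi(e)\le e$. We put $\psi^{-1}(e)=\infty$ for $e\ge1$, and $e^+=\max(e,0)$. For a clause $\gamma$ as in~\eqref{eq:clause} and an assignment, define
\[
\mathrm{hyp}_\gamma=\max_i\big(\psi(d(s_i,t_i))-\psi(\e_i)\big)^+,\qquad
\mathrm{con}_\gamma=\big(\psi(d(s,t))-\psi(\e)\big)^+,
\]
where an empty maximum is $0$. The clause says that $\mathrm{hyp}_\gamma=0$ implies $\mathrm{con}_\gamma=0$. For $m\in\N$, the stronger statement
\begin{equation}\label{eq:lip}
\mathrm{con}_\gamma\le3^m\,\mathrm{hyp}_\gamma
\end{equation}
is a scheme, with $L(\bar e)=\psi^{-1}\big(\psi(\e)+3^m\max_i(\psi(e_i)-\psi(\e_i))^+\big)$.

The ultraproduct argument in the next proof follows~\cite{Weaver95,Hino17}.

\begin{lem}\label{lem:lip}
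Let $\K$ be semicomputable and closed under isomorphisms, subalgebras, products and ultraproducts. There is an r.e.\ set $S$ of pairs $(\gamma,m)$ such that $\K$ satisfies~\eqref{eq:lip} for each pair, and the clauses $\gamma$ that occur in $S$ axiomatize $\K$.
\end{lem}

\begin{proof}
We first show that the clauses $\Gamma\vdash s=_\e t$ with $d_\K^\Gamma(s,t)<\e$ axiomatize $\K$. Let $\A$ satisfy them, and let $T$ be the algebra of terms whose variables are the elements of $\A$. Let $\Gamma$ range over the finite sets of equations true in $\A$ under the identity assignment. Each $T/d^\Gamma_\K$ lies in $\K$, as it embeds in a product of members of $\K$ witnessing the suprema. We have $d^\Gamma_\K(s,t)\ge d^\A(s,t)$ by the assumption on $\A$, and $d^\Gamma_\K(s,t)\le\e$ once $\Gamma$ contains $s=_\e t$. So $d^\Gamma_\K$ converges to $d^\A$ along any ultrafilter containing all the sets $\{\Gamma\mid\Gamma\supseteq\Gamma_0\}$. Hence $\A$ embeds in an ultraproduct of members of $\K$.

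Write $\Gamma+\eta$ for the result of adding $\eta$ to all indices of $\Gamma$. If $d^\Gamma_\K(s,t)<\e$, then $d_\K^{\Gamma+\eta}(s,t)<\e$ for some rational $\eta>0$. Otherwise there would be assignments satisfying $\Gamma+1/n$ with $d(s,t)>\e-1/n$, and their ultraproduct would satisfy $\Gamma$ with $d(s,t)\ge\e$.

Let $S$ consist of the pairs $(\gamma,m)$, with $\gamma=(\Gamma\vdash s=_\e t)$, such that for some rational $\eta>0$,
\[
d_\K^{\Gamma+\eta}(s,t)<\e\quad\text{and}\quad\psi(\e_i+\eta)\ge\psi(\e_i)+3^{-m}\ \text{ for all }i.
\]
This set is r.e., and its clauses axiomatize $\K$ by the above. Take such a pair and an assignment in $\K$. If $\mathrm{hyp}_\gamma\le3^{-m}$, then $\Gamma+\eta$ holds and $\mathrm{con}_\gamma=0$. Otherwise $3^m\,\mathrm{hyp}_\gamma>1\ge\mathrm{con}_\gamma$.
\end{proof}

\subsection{Measuring Distances by Terms}

We define a finite continuous theory $\U_0$ with two sorts, $V$ and $H$. On $V$ it has the operations of $\Omega$, a pairing $\langle\cdot,\cdot\rangle$ and projections $\op{hd},\op{tl}$. There is one operation $\op j\colon V\to H$. On $H$ it has a set $\Phi$ of operations: a copy $\hat f$ of each $f\in\Omega$, constants $\zero,\one$, unary $\neg$ and $\op c$, a binary $\vee$ and a ternary $\op g$. For $u$ of sort $H$, we write $|u|$ for $d(u,\zero)$. With $x,y$ of sort $V$ and $u,v,r$ of sort $H$, the axioms are:
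\begin{gather}
\op{hd}\langle x,y\rangle=x,\qquad\op{tl}\langle x,y\rangle=y,\qquad\op jf(x_1,\dots,x_k)=\hat f(\op jx_1,\dots,\op jx_k),\tag{M1}\\
d(\op jx,\op jy)\le\psi(d(x,y)),\qquad d(x,y)\le\psi^{-1}(d(\op jx,\op jy)),\tag{M2}\\
u=_1v,\qquad\neg\zero=\one,\qquad\neg\one=\zero,\qquad\zero\vee\zero=\zero,\tag{M3}\\
|\op cu|\le\psi(|u|),\qquad d(\op cu,\one)\le\frac1{2-\min(1,d(u,\one))},\tag{M4}\\
|\op g(u,v,r)|\le\tfrac13\big(d(u,v)+d(r,\one)-1\big)^+,\qquad d(u,v)\le3|\op g(u,v,r)|+|r|.\tag{M5}
\end{gather}
The element $r$ acts as a threshold. An upper bound on its distance to $\one$ stands in for a lower bound on $|r|$, which the logic cannot express. We abbreviate $\op g(u,\zero,\zero)$ by $\op hu$.

\begin{lem}\label{lem:measure}
In every model of $\U_0$ we have $|\op hu|=|u|/3$. From a clause $\gamma$ of type $\Omega$ in the variables $x_1,\dots,x_k$ one can compute $\Phi$-terms $a_\gamma,b_\gamma$ in variables $y_1,\dots,y_k$ such that, in every model of $\U_0$ and for $y_i=\op jx_i$,
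\[
3|a_\gamma|\le\mathrm{hyp}_\gamma\quad\text{and}\quad3|b_\gamma|=\mathrm{con}_\gamma.
\]
The first relation is an equality in models in which $|u\vee v|=\max(|u|,|v|)$.
\end{lem}

\begin{proof}
For each rational $q\in[0,1]$ we construct a closed term $r_q$ with $|r_q|\le q$ and $d(r_q,\one)\le1-q$, by induction on the denominator. Put $r_0=\zero$. If $0<q\le\frac12$, then $q=\psi(q')$ for some $q'\le1$ with a smaller denominator. Then $r_q=\op cr_{q'}$ works by (M4), since $1/(1+q')=1-q$. If $q>\frac12$, then $r_q=\neg r_{1-q}$ works by (M3) and non-expansiveness.

The two halves of (M5) now give
\[
3|\op g(u,v,r_q)|=(d(u,v)-q)^+.
\]
The case $q=0$, $v=\zero$ is the claim about $\op h$. For an $\Omega$-term $s$, obtain $\hat s$ by replacing each $f$ by $\hat f$ and each $x_i$ by $y_i$. By (M1) and (M2), $d(\hat s,\hat t)=\psi(d(s,t))$. Put
\[
a_\gamma=\bigvee_i\op g(\hat s_i,\hat t_i,r_{\psi(\e_i)}),\qquad b_\gamma=\op g(\hat s,\hat t,r_{\psi(\e)}),
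\]
with $a_\gamma=\zero$ if there are no hypotheses. It remains to note that $|u\vee v|\le\max(|u|,|v|)$, by (M3) and non-expansiveness.
\end{proof}

\textbf{The Canonical Model.} Given a QA $\A$ of type $\Omega$, take an infinite cardinal $\kappa\ge|\A|$ and put
\[
V=\A^\kappa,\qquad H=[0,1]^\kappa,
\]
both with the supremum metric. We identify each $e\in[0,1]$ with a constant vector in $H$. We shall repeatedly use McShane's extension property~\cite{McShane34}: a non-expansive map $F$ from a subset of a metric space into $H$ extends to the whole space, coordinatewise, by $x\mapsto\min\big(1,\inf_y(F(y)+d(x,y))\big)$.

\begin{lem}\label{lem:canonical}
These two spaces carry a model $\M(\A)$ of $\U_0$ whose visible reduct is $\A^\kappa$ and in which $|u\vee v|=\max(|u|,|v|)$. It is complete if $\A$ is.
\end{lem}

\begin{proof}
Pairing and projections come from a bijection $\kappa\cong\kappa\sqcup\kappa$. Index the coordinates of $H$ by $\kappa\times\A$, and put $(\op jx)_{(i,a)}=\psi(d(x_i,a))$. Since $\psi\circ d$ is a metric and $\psi$ commutes with suprema, $d(\op jx,\op jy)=\psi(d(x,y))$. The partial operation $\hat f(\op j\bar x)=\op jf(\bar x)$ is therefore well defined and non-expansive, and we extend it to $H$.

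Let $\zero,\one$ be the constants $0,1$. Let $\neg$, $\op c$ and $\vee$ act coordinatewise as $1-e$, $\psi$ and $\max$. Let $\op g(u,v,r)$ be the constant $\frac13(d(u,v)+d(r,\one)-1)^+$. All these operations are non-expansive. Both parts of (M4) hold with equality, because $d(u,\one)=1-\inf_iu_i$. The second part of (M5) follows from $d(r,\one)+|r|\ge1$. The other assertions are immediate.
\end{proof}

\subsection{Codes and Programs}

We add \emph{code symbols} on $H$: a constant $\op{top}$, a unary $\op{next}$, and a copy $\varphi^\#$ of each $\varphi\in\Phi$. Let $C$ be the set of closed terms in these symbols; its elements are \emph{codes}. The code of the variable $y_i$ is $\op{next}^{i-1}(\op{top})$. The code $\code\tau$ of a $\Phi$-term $\tau$ is obtained by replacing each variable by its code and each $\varphi$ by $\varphi^\#$.

A \emph{program} is a finite set of rules
\[
P_0(\bar t_0)\leftarrow P_1(\bar t_1),\dots,P_l(\bar t_l),
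\]
where the $P_i$ are predicates and the $\bar t_i$ are built from variables and code symbols. An \emph{interpretation} assigns to the predicates relations on $C$ that are closed under the rules. We use the standard fact that any finitely many r.e.\ relations on $C$ occur in the least interpretation of some program, with further predicates but no further function symbols~\cite{AN78}. We always include a unary predicate $\nu$ and a rule $\nu(\chi(n_1,\dots,n_k))\leftarrow{}$ for each code symbol $\chi$, so that $\nu$ is interpreted by $C$.

We turn each predicate into an operation on $H$, with $\zero$ playing the part of truth. The rule above becomes the scheme
\begin{equation}\label{eq:rule}
|P_0(\bar t_0)|\le3\max\big(\{|P_i(\bar t_i)|\mid1\le i\le l\}\cup\{|\nu(n)|\mid n\text{ is a variable of the rule}\}\big).
\end{equation}
If $\bar n_1,\dots,\bar n_l$ are disjoint lists of distinct variables, then the \emph{guarded inequality}
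\[
P_1(\bar n_1),\dots,P_l(\bar n_l)\ \Rightarrow\ d(\sigma,\sigma')\le|\tau|
\]
denotes the scheme $d(\sigma,\sigma')\le|\tau|+3\max_i|P_i(\bar n_i)|$. When $\tau$ is $\zero$, we write the conclusion as $\sigma=\sigma'$.

For a program $\Pi$, let $\U_\Pi$ consist of $\U_0$, the schemes~\eqref{eq:rule}, and the following axioms for an operation $\op{ev}\colon H\times V\to H$, the last of them for each $\varphi\in\Phi$:
\begin{align}
&\op{ev}(\op{top},z)=\op j(\op{hd}\,z),\tag{E1}\\
\nu(n)\ \Rightarrow\ {}&\op{ev}(\op{next}\,n,z)=\op{ev}(n,\op{tl}\,z),\tag{E2}\\
\nu(n_1),\dots,\nu(n_k)\ \Rightarrow\ {}&\op{ev}(\varphi^\#(\bar n),z)=\varphi(\op{ev}(n_1,z),\dots,\op{ev}(n_k,z)).\tag{E3}
\end{align}
This is a finite continuous theory. For $z$ of sort $V$, put $z_i=\op{hd}(\op{tl}^{i-1}z)$. By (M1), every finite tuple in $V$ has the form $(z_1,\dots,z_k)$.

\begin{lem}\label{lem:codes}
\leavevmode
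\begin{enumerate}
\item In every model of $\U_\Pi$ we have $P(\bar c)=\zero$ whenever $\bar c$ belongs to $P$ in the least interpretation, and
$\op{ev}(\code\tau,z)=\tau(\op jz_1,\dots,\op jz_k)$ for every $\Phi$-term $\tau(y_1,\dots,y_k)$.
\item Given any interpretation of $\Pi$, the model $\M(\A)$ expands to a model of $\U_\Pi$ in which distinct codes are at distance $1$, and $P(\bar u)=\zero$ iff $\bar u\in P$. In this model and its expansions, a guarded inequality holds provided that its conclusion holds whenever $\bar n_i\in P_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By~\eqref{eq:rule} and induction on $c$, we have $\nu(c)=\zero$ for every code $c$. The first claim follows by induction on the generation of the least interpretation. The second follows by induction on $\tau$, since the guards of (E2) and (E3) vanish on codes.

2. Identify the codes with distinct unit vectors of $H$. Since $H$ has diameter $1$, every map $C^k\to H$ is non-expansive and so extends to $H^k$. This interprets the code symbols. Let $P(\bar u)$ be the distance from $\bar u$ to the relation $P$, or $1$ if $P$ is empty. This is non-expansive. It vanishes only on $P$, since distinct tuples of codes are at distance $1$.

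To check~\eqref{eq:rule}, let $\eta$ be the maximum on its right-hand side. We may assume $\eta<\frac13$. Take $\eta'$ with $\eta<\eta'<\frac12$, and replace each variable of the rule by a code within distance $\eta'$. For $i\ge1$ this changes $\bar t_i$ into a tuple of codes within $2\eta'<1$ of a member of $P_i$, hence into a member of $P_i$. So the new value of $\bar t_0$ lies in $P_0$, and the old value satisfies $|P_0(\bar t_0)|\le\eta'$. Now let $\eta'$ decrease to $\eta$.

For a guarded inequality, let $\eta=\max_i|P_i(\bar n_i)|$. Again we may assume $\eta<\frac13$. For $\eta'>\eta$, move each $\bar n_i$ into $P_i$ by at most $\eta'$. This changes $d(\sigma,\sigma')$ by at most $2\eta'$ and $|\tau|$ by at most $\eta'$. Hence $d(\sigma,\sigma')\le|\tau|+3\eta'$, as required.

Finally, the conclusions of (E1)--(E3) define $\op{ev}$ on $C\times V$ by recursion on the code. For a fixed code the result is non-expansive in $z$, so $\op{ev}$ is non-expansive on $C\times V$. Extend it to $H\times V$. The axioms hold by the preceding paragraph.
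\end{proof}

\subsection{Finite Axiomatizability Theorem}

\begin{thm}[Continuous Theories]\label{thm:cont}
For any class $\K$ of QAs of type $\Omega$, the following are equivalent.
\begin{enumerate}
\item $\K$ has a finite continuous axiomatization.
\item $\K$ is the class of models of an effective family of inequalities of type $\Omega$.
\item $\K$ is semicomputable and closed under isomorphisms, subalgebras, products and ultraproducts.
\end{enumerate}
In this case one auxiliary sort suffices.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:necessary}, each of (1) and (2) implies (3). By Lemma~\ref{lem:lip}, (3) implies (2).

$(3)\Longrightarrow(1)$: Take $S$ from Lemma~\ref{lem:lip}, and a program $\Pi$ whose least interpretation contains the r.e.\ relation
\[
\op{Ax}=\{(\code{a_\gamma},\code{\op h^mb_\gamma})\mid(\gamma,m)\in S\}.
\]
Let $\U$ consist of $\U_\Pi$ and the guarded inequality
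\begin{equation}\label{eq:master}
\op{Ax}(n,n')\ \Rightarrow\ |\op{ev}(n',z)|\le|\op{ev}(n,z)|.
\end{equation}
Consider a model of $\U$, a pair $(\gamma,m)\in S$ and an assignment in $V$, written as $(z_1,\dots,z_k)$. Lemmas~\ref{lem:measure} and~\ref{lem:codes}(1) give
\[
3^{-m}\,\mathrm{con}_\gamma=3|\op h^mb_\gamma|\le3|a_\gamma|\le\mathrm{hyp}_\gamma.
\]
So the visible reduct satisfies $\gamma$, and $\Sub(\U)\subseteq\K$.

Conversely, let $\A\in\K$, and expand $\M(\A)$ by Lemma~\ref{lem:codes}(2), using the least interpretation. Its visible reduct $\A^\kappa$ lies in $\K$, so it satisfies~\eqref{eq:lip} for all pairs in $S$. In $\M(\A)$ we have $3|a_\gamma|=\mathrm{hyp}_\gamma$, hence $|\op h^mb_\gamma|\le|a_\gamma|$. Thus the conclusion of~\eqref{eq:master} holds whenever $(n,n')\in\op{Ax}$, and the expansion is a model of $\U$. The diagonal embeds $\A$ in $\A^\kappa$, so $\A\in\Sub(\U)$.
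\end{proof}

In particular, the class of Proposition~\ref{prop:baker} has a finite continuous axiomatization, since the equations of $\A_3$ form a decidable set.

\section{The Finite Axiomatizability Theorem for General Conditional Equations}\label{sec:general}

In the proof of Lemma~\ref{lem:necessary}, limits were needed only at the end of a derivation. A clause with an exact hypothesis can use a limit as a premise, so that limits can be nested transfinitely. In a complete space it can also be applied to points that no term denotes. We now measure both effects.

\subsection{Preliminaries on Inductive Definitions}

We use the lightface classes $\Pi^1_1$ and $\Sigma^1_1$, for which we refer to~\cite{Mos09}. An operator $\Theta$ on subsets of $\N$ is arithmetical, or $\Sigma^1_1$, if the relation $n\in\Theta(Y)$ is. The least fixed point of a monotone arithmetical operator is $\Pi^1_1$, being the intersection of all $Y$ with $\Theta(Y)\subseteq Y$.

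A set is \emph{$\Sigma^1_1$-inductive} if it is many-one reducible to the least fixed point of a monotone $\Sigma^1_1$ operator. All $\Sigma^1_1$ sets and all $\Pi^1_1$ sets are of this kind, so the class is strictly larger than $\Pi^1_1$.

For a computable $F\colon\N\times\N^{<\omega}\to\N$, let $W_F$ be the least set $Z$ that contains $0$ and is closed under the rule
\begin{equation}\label{eq:suslin}
\text{if there is $\beta\in\N^\N$ with $F(n,\beta|k)\in Z$ for all $k\ge1$, then $n\in Z$.}
\end{equation}
Here $\beta|k$ is the initial segment of length $k$. We call $F$ \emph{flat} if $F(n,w)$ depends only on $n$ and the length $\len w$.

\begin{lem}\label{lem:normal}
Every $\Sigma^1_1$-inductive set is many-one reducible to some $W_F$. For a $\Pi^1_1$ set, $F$ can be chosen flat.
\end{lem}

\begin{proof}
Put $F(0,w)=0$ and $F(1,w)=1$, so that $0\in W_F$ and $1\notin W_F$. Values of $F$ at the empty sequence are irrelevant.

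Let $\Theta$ be monotone and $\Sigma^1_1$. Then $n\in\Theta(Y)$ iff $n\in\Theta(Y')$ for some $Y'\subseteq Y$. By Kleene's normal form there are uniformly computable trees $T_n$ on $\{0,1\}\times\N$ such that $n\in\Theta(Y)$ iff $T_n$ has an infinite branch $(\chi,\alpha)$ with $\chi^{-1}(1)\subseteq Y$. Identify $\{0,1\}\times\N$ with $\N$. For $w$ of length $k+1$, put $F(n+2,w)=1$ if $w\notin T_n$. For $w\in T_n$, put $F(n+2,w)=k+2$ if the last entry of $w$ has first component $1$, and $F(n+2,w)=0$ otherwise. Then $n+2\in W_F$ iff $n$ belongs to the least fixed point of $\Theta$.

A $\Pi^1_1$ set has the form $\{n\mid T_n\text{ has no infinite branch}\}$, for uniformly computable trees $T_n$ on $\N$. Let the numbers from $2$ on code the pairs $(n,v)$ with $v\in\N^{<\omega}$. For $w$ of length $k+1$, put $F((n,v),w)=0$ if $v\notin T_n$, and $F((n,v),w)=(n,v^\frown k)$ otherwise. This $F$ is flat, and $(n,v)\in W_F$ iff no infinite branch of $T_n$ passes through $v$.
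\end{proof}

\subsection{A Proof System for Complete Algebras}

Let $\U$ be a set of clauses. For each clause~\eqref{eq:clause} of $\U$, each sequence $\sigma_0,\sigma_1,\dots$ of substitutions for its variables, and each $m\in\N$, consider the following rule.

\medskip
\textbf{(Lim)} From $\sigma_n(x)=_{2^{-n}}\sigma_{n+1}(x)$ and $\sigma_n(s_i)=_{\e_i+2^{-n}}\sigma_n(t_i)$, for all $n$, all variables $x$ of the clause and all $i$, infer $\sigma_m(s)=_{\e+2^{2-m}}\sigma_m(t)$.

\begin{lem}\label{lem:lim}
A clause $\Gamma\vdash s=_\e t$ holds in all complete models of $\U$ iff $s=_\e t$ is derivable from $\Gamma$ when (Lim) is added to the rules.
\end{lem}

\begin{proof}
Suppose that the premises of (Lim) hold in a complete model. Each sequence $\sigma_n(x)$ has a limit within $2^{1-m}$ of $\sigma_m(x)$. These limits satisfy the hypotheses of the clause, hence its conclusion. The conclusion of (Lim) follows by non-expansiveness.

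Conversely, let $E$ be the set of equations derivable from $\Gamma$, and let $\mathcal B$ be the completion of $\T/p_E$. The operations extend uniquely to $\mathcal B$, and the equations true under the canonical assignment are those of $E$. It suffices to show that $\mathcal B$ is a model of $\U$. Suppose that an assignment $\alpha$ satisfies the hypotheses of a clause of $\U$. Choose terms $\sigma_n(x)$ within $2^{-n-1}$ of $\alpha(x)$. The premises of (Lim) then lie in $E$, so all its conclusions do. Letting $m\to\infty$ shows that $\alpha$ satisfies the conclusion of the clause.
\end{proof}

\begin{lem}\label{lem:upper}
If $\U$ is a finite theory, then $\Th(\Sub(\U))$ is $\Pi^1_1$ and $\Th(\Sub^c(\U))$ is $\Sigma^1_1$-inductive.
\end{lem}

\begin{proof}
These sets consist of the clauses of type $\Omega$ that hold in all models, and in all complete models, respectively. Replace the schemes of $\U$ by their instances, to obtain a decidable set of clauses. The pairs $(\Gamma,s=_\e t)$ with $s=_\e t$ derivable from $\Gamma$ form the least fixed point of a monotone arithmetical operator. Adding (Lim) introduces an existential quantifier over the sequence $(\sigma_n)$, which gives a monotone $\Sigma^1_1$ operator. Apply the completeness theorem and Lemma~\ref{lem:lim}.
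\end{proof}

\subsection{Simulating Inductive Definitions}

Let $S$ be a set of clauses of type $\Omega$, and suppose that $\gamma\in S$ iff $\lambda(\gamma)\in W_F$, with $\lambda$ and $F$ computable. Fix computable bijections of $C$ with $\N$ and with $\N^{<\omega}$. We read a code as a number when it is named $n$ or $n'$, and as a sequence when it is named $w$ or $w'$. Take a program whose least interpretation contains the r.e.\ relations
\begin{align*}
\op{Ext}&=\{(w,w')\mid w'=w^\frown i\text{ for some }i\},\\
\op{Step}&=\{(n,w,w',n')\mid(w,w')\in\op{Ext},\ n'=F(n,w')\},\\
\op{Red}&=\{(\code{a_\gamma},\code{b_\gamma},\lambda(\gamma))\mid\gamma\text{ is a clause of type }\Omega\}.
\end{align*}
Let $\Pi$ extend it by two new predicates $\op W,\op G$ and the rules
\[
\op W(0)\leftarrow{},\qquad\op G(n,\varnothing)\leftarrow{},\qquad
\op G(n,w')\leftarrow\op G(n,w),\op{Step}(n,w,w',n'),\op W(n'),
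\]
where $0$ and $\varnothing$ stand for the codes of the number zero and of the empty sequence.

Let $\U_S$ consist of $\U_\Pi$ and the following axioms for new operations $\op s,\op p,\op e$ on $H$:
\begin{gather}
\op{Ext}(w,w')\ \Rightarrow\ \op s(w')=\op h(\op s(w)),\tag{I1}\\
\op{Ext}(w,w')\ \Rightarrow\ d(\op p(w),\op p(w'))\le|\op s(w)|,\tag{I2}\\
\op G(n,w)\ \Rightarrow\ |\op e(n,\op p(w))|\le|\op s(w)|,\tag{I3}\\
\{\nu(n)=\zero,\ \op e(n,u)=\zero\}\vdash\op W(n)=\zero,\tag{I4}\\
\{\op{Red}(a,b,n)=\zero,\ \op W(n)=\zero,\ \op{ev}(a,z)=\zero\}\vdash\op{ev}(b,z)=\zero.\tag{I5}
\end{gather}
If $F$ is flat, we add the equation $\op p(w)=\zero$. Only (I4) and (I5) are not schemes. The idea is that $\op p$ lays out the tree $\N^{<\omega}$ so that its branches are Cauchy sequences, and $\op e(n,\cdot)$ vanishes at the limits of the branches that witness~\eqref{eq:suslin}.

\begin{lem}\label{lem:sound}
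The visible reduct of every complete model of $\U_S$ satisfies $S$. If $F$ is flat, this holds for every model.
\end{lem}

\begin{proof}
Let $Z$ be the set of numbers $n$ with $\op W(n)=\zero$ in the model. It contains $0$, and we show that it is closed under~\eqref{eq:suslin}. Suppose that $F(n,\beta|k)\in Z$ for all $k\ge1$. The schemes for the rules of $\op G$ give $\op G(n,\beta|k)=\zero$ for all $k$, by induction. By (I1), $|\op s(\beta|k)|\le3^{-k}$. So (I2) and (I3) give
\[
d\big(\op p(\beta|k),\op p(\beta|k+1)\big)\le3^{-k},\qquad|\op e(n,\op p(\beta|k))|\le3^{-k}.
\]
The sequence $\op p(\beta|k)$ has a limit $u$, because the model is complete or because the sequence is constant. By non-expansiveness $\op e(n,u)=\zero$, and (I4) gives $n\in Z$. Hence $W_F\subseteq Z$.

Let $\gamma\in S$, and let $(z_1,\dots,z_k)$ satisfy its hypotheses. By Lemmas~\ref{lem:measure} and~\ref{lem:codes}(1), $\op{ev}(\code{a_\gamma},z)=\zero$. Since $\lambda(\gamma)\in Z$, (I5) gives $\op{ev}(\code{b_\gamma},z)=\zero$. Thus $\mathrm{con}_\gamma=0$.
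\end{proof}

\begin{lem}\label{lem:expand}
If $\A$ satisfies $S$, then $\M(\A)$ expands to a model of $\U_S$.
\end{lem}

\begin{proof}
Interpret $\op W$ by $W_F$, and $\op G$ by the set of $(n,w)$ such that $F(n,w|k)\in W_F$ for $1\le k\le\len w$. Give the other predicates their least interpretation. These relations are closed under the rules, so Lemma~\ref{lem:codes}(2) applies.

For a sequence $w$, put $\op s(w)=3^{-\len w}$. If $F$ is flat, let $\op p$ be the constant operation $\zero$. Otherwise, assign a coordinate of $H$ to each $v\in\N^{<\omega}$. Let $\op p(w)$ have the value $3^{-\len v}$ at the coordinate of each initial segment $v$ of $w$, and $0$ elsewhere. For a number $n$ and $u\in H$, put
\[
\op e(n,u)=\min\Big(1,\ \inf\{d(u,\op p(w))+3^{-\len w}\mid(n,w)\in\op G\}\Big).
\]
These maps are non-expansive on $C$ and on $C\times H$ respectively, and we extend them. The conclusions of (I1)--(I3) hold on their guards, so these axioms hold.

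For (I4), suppose that $\nu(n)=\zero$ and $\op e(n,u)=\zero$. Then $n$ is a code, and there are $w_1,w_2,\dots$ with $(n,w_i)\in\op G$, $\len w_i\to\infty$ and $\op p(w_i)\to u$. If $F$ is flat, any $\beta$ now witnesses~\eqref{eq:suslin} for $n$. Otherwise, sequences with different initial segments of length $k$ have images under $\op p$ at distance at least $3^{-k}$. So for each $k$ the segments $w_i|k$ are eventually constant, and they determine a witness $\beta$. In both cases $n\in W_F$.

For (I5), the first two hypotheses say that $(a,b)=(\code{a_\gamma},\code{b_\gamma})$ for some $\gamma\in S$. The third says that $\mathrm{hyp}_\gamma=0$ at $(z_1,\dots,z_k)$. Clauses are preserved by products, so $\A^\kappa$ satisfies $\gamma$. Hence $\mathrm{con}_\gamma=0$, which is the conclusion of (I5).
\end{proof}

\subsection{Finite Axiomatizability Theorem}

\begin{thm}[General Theories]\label{thm:gen}
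\leavevmode
\begin{enumerate}
\item A quasivariety $\K$ has a finite axiomatization iff $\Th(\K)$ is $\Pi^1_1$, iff $\K$ is defined by a $\Pi^1_1$ set of clauses.
\item A complete quasivariety $\K$ has a finite axiomatization over complete spaces iff $\Th(\K)$ is $\Sigma^1_1$-inductive, iff $\K$ is defined by a $\Sigma^1_1$-inductive set of clauses.
\item A quasivariety $\K$ has a finite axiomatization from which all of $\Th(\K)$ is derivable without (Arch) iff $\Th(\K)$ is r.e.
\end{enumerate}
In each case one auxiliary sort suffices.
\end{thm}

\begin{proof}
1, 2. The first condition implies the second by Lemma~\ref{lem:upper}. The second implies the third because $\Th(\K)$ defines $\K$. Now let $S$ be a defining set as in the third condition. Choose $F$ by Lemma~\ref{lem:normal}, flat in case~1, and form $\U_S$. By Lemma~\ref{lem:sound}, $\Sub(\U_S)\subseteq\K$ in case~1 and $\Sub^c(\U_S)\subseteq\K$ in case~2. Lemma~\ref{lem:expand} gives the reverse inclusions, since $\A$ embeds in $\A^\kappa$ and $\M(\A)$ is complete when $\A$ is.

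3. Derivations without (Arch) are finite and can be enumerated, so the condition is necessary. Conversely, let $\Pi$ define the relation $\op{Ax}=\{(\code{a_\gamma},\code{b_\gamma})\mid\gamma\in\Th(\K)\}$, and add to $\U_\Pi$ the clause
\[
\{\op{Ax}(a,b)=\zero,\ \op{ev}(a,z)=\zero\}\vdash\op{ev}(b,z)=\zero.
\]
For $\A\in\K$ it holds in the expansion of $\M(\A)$, just as (I5) did. From the hypotheses of $\gamma\in\Th(\K)$ we derive in turn $a_\gamma=\zero$, then $b_\gamma=\zero$, and then the conclusion of $\gamma$, by following the proofs of Lemmas~\ref{lem:measure} and~\ref{lem:codes}(1). These steps use finitely many instances of the axioms, at the rational indices $\e_i$, $\e$, their images under $\psi$, and the bounds on the terms $r_q$. No limit is taken. So the theory is a finite axiomatization of the required kind.
\end{proof}

\section{Single Sorts and Basic Conditional Equations}

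We now improve the form of the axiomatizations in Theorem~\ref{thm:cont} and in Theorem~\ref{thm:gen}(1),(2). Multiplying all distances by a positive rational sends clauses to clauses and schemes to schemes, and preserves the conditions of these theorems. We may therefore rescale freely.

\subsection{Removing the Auxiliary Sort}

A class \emph{has segments} if, for some rational $\ell>0$, each member embeds in a member that contains an isometric copy of $[0,\ell]$. A class closed under products has segments as soon as one member $\mathcal B$ contains both a non-degenerate interval and a one-element subalgebra, because $\A$ then embeds in $\A\times\mathcal B$. This covers the semilattices and the midpoint algebras behind the Hausdorff, Kantorovich and Wasserstein metrics: take $\mathcal B=[0,1]$.

\begin{thm}\label{thm:onesort}
If $\K$ has segments, the finite axiomatizations in Theorem~\ref{thm:cont} and Theorem~\ref{thm:gen}(1),(2) can be chosen single-sorted.
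\end{thm}

\begin{proof}
Rescale so that $\ell=1$, and let $\U$ be the theory constructed above. Form $\U'$ by forgetting the sorts and adding a unary operation $\rho$. Replace each variable $u$ of sort $H$ in the axioms by $\rho(u)$. Add the equations $\rho(\rho x)=\rho x$ and $\rho(\varphi(\bar x))=\varphi(\bar x)$, the latter for each symbol $\varphi$ with values in $H$.

A model $\mathcal B$ of $\U'$ gives a model of $\U$, with $V=\mathcal B$ and with $H$ the set of fixed points of $\rho$. This set is closed, so it is complete if $\mathcal B$ is. Hence $\U'$ admits no algebras outside $\K$.

Conversely, each member of $\K$ embeds in some $\A\in\K$ containing $[0,1]$. In $\M(\A)$, the space $H=[0,1]^\kappa$ is then a subspace of $V=\A^\kappa$. Extend the identity of $H$ to a non-expansive map $\rho\colon V\to H$. Interpret each symbol on $V$ by first applying $\rho$ to its arguments of sort $H$. This gives a model of $\U'$ with reduct $\A^\kappa$.
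\end{proof}

Some hypothesis is needed. Suppose that a single-sorted finite theory axiomatizes a class in which all distances are $0$ or $\infty$. Then its models are the ordinary models of finitely many quasi-identities, so its valid equations are r.e. But the clauses $\{x=_ny\}\vdash x=y$, for $n\in\N$, together with a suitable $\Pi^1_1$ set of closed equations, define such a class whose valid equations are not r.e.

\subsection{Basic Axioms}

A class is \emph{bounded} if it satisfies $x=_Dy$ for some positive rational $D$.

\begin{thm}\label{thm:basic}
If $\K$ is bounded, the finite axiomatizations in Theorem~\ref{thm:cont} and Theorem~\ref{thm:gen}(1),(2) can be chosen basic, with finitely many auxiliary sorts.
\end{thm}

\begin{proof}
Rescale so that $D=1$. Both sorts of $\M(\A)$ then have diameter at most $1$ for $\A\in\K$. We replace each non-basic axiom separately. Let its variables be $\bar z$, let its hypotheses compare $s_i$ with $t_i$ for $1\le i\le l$, and let its conclusion compare $s$ with $t$.

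Introduce a sort $R$, constants $*_1,\dots,*_l$ of this sort, and operations $\op{in}(\bar z)$ and $\op{mid}(x_1,y_1,\dots,x_l,y_l)$ with values in $R$. Introduce also operations $\op L(w,w_1,\dots,w_l,x)$ and $\op R(w,w_1,\dots,w_l,x)$, where $w$ and the $w_i$ have sort $R$, while $x$ and the values have the sort of $s$. Take the axioms
\begin{gather*}
\op{in}(\bar z)=_1\op{mid}(s_1,t_1,\dots,s_l,t_l),\qquad
d(\op{mid}(x_1,y_1,\dots,x_l,y_l),*_i)\le1+\tfrac12d(x_i,y_i),\\
\op L(\op{in}(\bar z),*_1,\dots,*_l,x)=s,\qquad\op R(\op{in}(\bar z),*_1,\dots,*_l,x)=t.
\end{gather*}
According as the old axiom was a scheme with function $L$ or a clause~\eqref{eq:clause}, add
\begin{gather*}
d(\op L(w,\bar w,x),\op R(w,\bar w,x))\le L\big(2(d(w,w_1)-2)^+,\dots,2(d(w,w_l)-2)^+\big),\\
\text{or}\qquad\{w=_{2+\e_i/2}w_i\mid1\le i\le l\}\vdash\op L(w,\bar w,x)=_\e\op R(w,\bar w,x).
\end{gather*}
All these axioms are basic, and a scheme has been replaced by schemes. They give $d(\op{in}(\bar z),*_i)\le2+\frac12d(s_i,t_i)$, so they imply the old axiom.

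It remains to expand the model built on $\M(\A)$. Let $Z$ be the space of values of $\bar z$, and $Y$ the space of values of $(x_1,y_1,\dots,x_l,y_l)$. Both have diameter at most $1$. Let $\tau\colon Z\to Y$ be given by $(s_1,t_1,\dots,s_l,t_l)$, and let $\theta_i\colon Y\to[0,\frac12]$ be $\frac12d(x_i,y_i)$. These maps are non-expansive. Put $R=Z\sqcup Y\sqcup\{*_1,\dots,*_l\}$, with the given metrics on $Z$ and $Y$, and with
\begin{align*}
d(z,y)&=1+d(\tau z,y),&d(y,*_i)&=1+\theta_i(y),\\
d(z,*_i)&=2+\theta_i(\tau z),&d(*_i,*_k)&=2\quad(i\ne k).
\end{align*}
The triangle inequalities follow from the non-expansiveness of $\tau$ and $\theta_i$ and the bounds on the diameters. The space $R$ is complete if $Z$ and $Y$ are.

Let $\op{in}$ and $\op{mid}$ be the inclusions. If $w\in Z$ and $w_i=*_i$ for all $i$, let $\op L$ and $\op R$ take the values $s(w)$ and $t(w)$. Otherwise let both take the value $x$. Arguments of the two kinds are at distance at least $1$, and the target has diameter at most $1$, so both operations are non-expansive. The last new axiom reduces to the old axiom on arguments of the first kind, and is trivial on the others. The remaining new axioms hold by construction.
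\end{proof}

Boundedness cannot be omitted. Let $\A/{\sim}$ be obtained by identifying all points at finite distance and giving distinct classes distance $\infty$. This operation preserves basic axioms, since choosing one representative of each class preserves all distances between variables. So $\Sub(\U)$ is closed under it when $\U$ is basic. The class defined by $\{f(x)=x\}\vdash x=y$ is not. To see this, take two pairs of points at infinite distance from each other, each pair having distance $1$ and being swapped by $f$.

\subsection{Going Further: Distances and Proofs}

A behavioural distance on a process calculus is a pseudometric on closed terms. Suppose that $\Omega$ has a constant. We say that $\U$ is \emph{sound and complete} for such a pseudometric $p$ if, for closed $\Omega$-terms $s,t$, it derives $s=_\e t$ exactly when $p(s,t)\le\e$.

\begin{cor}
A compatible pseudometric $p$ on the closed $\Omega$-terms has a sound and complete single-sorted finite theory iff the relation $p(s,t)\le\e$ is $\Pi^1_1$. It has a continuous one iff the relation $p(s,t)<\e$ is r.e.
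\end{cor}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:upper} and~\ref{lem:necessary}. For sufficiency, let $\K$ be defined by the closed equations with $p(s,t)\le\e$, or equivalently by those with $p(s,t)<\e$. It contains the algebra of closed terms modulo $p$, so its valid closed equations are exactly those with $p(s,t)\le\e$. It also has segments: adjoin $[0,1]$ to a member at infinite distance, and let each operation send every tuple that meets this interval to its left endpoint. Apply Theorem~\ref{thm:gen}(1) or Theorem~\ref{thm:cont}, and then Theorem~\ref{thm:onesort}.
\end{proof}

The last result concerns single-sorted basic theories, which are the ones used in~\cite{MPP16} to define monads on metric spaces.

\begin{cor}\label{cor:hard}
For each $\Pi^1_1$ set $D\subseteq\N$ there is a single-sorted finite basic theory such that $f(S^n0)=0$ holds in all its models iff $n\in D$. For each $\Sigma^1_1$-inductive set the same is true with complete models in place of all models.
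\end{cor}

\begin{proof}
Let $\Omega$ consist of a constant $0$ and unary symbols $S,f$. Take the axioms $x=_1y$ and $f(S^n0)=0$ for $n\in D$. They have a complete model on $\N$, with all non-zero distances equal to $1$, in which $f(n)=0$ exactly for $n\in D$. Theorems~\ref{thm:gen} and~\ref{thm:basic} give a many-sorted theory as required.

To merge the sorts, add a unary operation $\rho_X$ for each sort $X$. Add equations saying that $\rho_X$ fixes its own values and those of all symbols with values in $X$. In the conclusion of each axiom, replace each variable $x$ of sort $X$ by $\rho_X(x)$. The axioms remain basic.

The fixed points of the $\rho_X$ in a new model form an old model. Conversely, an old model gives a new one on the disjoint union of its sorts, placed at infinite distance from each other. Here $\rho_X$ is the identity on $X$ and constant elsewhere, and each operation first applies the appropriate $\rho_X$ to its arguments. The axioms hold because the $\rho_X$ are non-expansive. Both passages preserve completeness and the truth of closed equations.
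\end{proof}

Thus derivability from a fixed finite basic theory can be $\Pi^1_1$-complete. Validity in its complete models can be $\Sigma^1_1$-hard, and hence not $\Pi^1_1$. An effective list of rules, each with an r.e.\ set of premises, defines an arithmetical operator and so generates a $\Pi^1_1$ set. No such list can therefore replace (Lim), which has a rule for every sequence of substitutions.

\section{Conclusions}

With auxiliary operations, the only obstacle to a finite axiomatization of a quasivariety of quantitative algebras is the complexity of its theory. The exact bound is recursive enumerability for finite proofs, computability from above for continuous theories, $\Pi^1_1$ for metric spaces, and $\Sigma^1_1$-induction for complete metric spaces.

Three questions remain. Theorem~\ref{thm:gen} concerns classes defined by clauses with finitely many hypotheses, and we have not characterized the finitely axiomatizable classes defined by countably many. We do not know which unbounded classes have a finite basic axiomatization. Finally, Proposition~\ref{prop:baker} raises the problem of deciding which finite quantitative algebras need no auxiliary operations at all.

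\end{document}
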